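# Short proofs of the Dyckerhoff–Jasso–Walde theorems on higher Segal objects and slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper *Simplicial structures in higher Auslander–Reiten theory* of Dyckerhoff, Jasso and Walde has two main theorems. One classifies the 2m-Segal objects in any abelian category or stable ∞-category. The other is the slice theorem, which yields higher reflection functors with values in any stable ∞-category. We give a direct proof of each, about a page long and in a stronger form. The first rests on the splitting of an exact complex of free abelian groups. The second extends a diagram one vertex at a time and uses no mutation theory.

## 1. The theorems

### 1.1 Higher Segal objects

Let $X$ be a simplicial object in an ∞-category $\mathcal C$ with finite limits. We identify a subcomplex $K\subseteq\Delta^n$ with its poset of faces $\emptyset\ne I\subseteq[n]$. Put $X_I=X_{|I|-1}$ and
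$$X_K=\lim_{\Delta^p\to K}X_p\simeq\lim_{I\in K}X_I .$$
Call $K$ **$X$-local** if $X_n\to X_K$ is an equivalence.

Let $\nu(t)=(t,t^2,\dots,t^{2m})$ and $n>2m$. The cyclic polytope $C([n],2m)$ is the convex hull of $\nu([n])$. A **triangulation** of it is a subcomplex of $\Delta^n$ that the affine map $i\mapsto\nu(i)$ sends homeomorphically onto it. There are two standard ones [Dy, §2]. The *lower* triangulation is generated by the disjoint unions of $\{0\}$ and $m$ pairs $\{i,i+1\}$. The *upper* triangulation has $\{n\}$ in place of $\{0\}$.

The object $X$ is **2m-Segal** [DK, Po] if both triangulations are $X$-local for all $n>2m$. It is an **outer $m$-Kan complex** if the horns $\Lambda^n_0$ and $\Lambda^n_n$ are $X$-local for all $n>m$.

For $k\ge1$ define an object $\overline X_k$ as follows.

- If $\mathcal C$ is abelian, $\overline X_k=N_kX=\bigcap_{i=1}^k\ker d_i$ is the $k$-th term of the normalised chain complex.
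- If $\mathcal C$ is stable, $\overline X_k=\Sigma^{-k}\operatorname{cofib}(B_{k-1}\to B_k)$, where $B_k=\operatorname{colim}X|_{\Delta_{\le k}^{\rm op}}$. Here $B_0\to B_1\to\cdots$ is the filtered object attached to $X$ by Lurie's Dold–Kan correspondence [HA, §1.2.4].

**Theorem A** [DJW, §4]. *Let $\mathcal C$ be an abelian category or a stable ∞-category, and let $m\ge1$. The following are equivalent:*

1. *$X$ is 2m-Segal;*
2. *$X$ is an outer $m$-Kan complex;*
3. *$\overline X_k=0$ for all $k>m$.*

*Conditions 2 and 3 are also equivalent for $m=0$.*

### 1.2 Slices

Fix $n\ge m\ge1$. The poset of paracyclic $m$-simplices is
$$L=\{x\in\mathbb Z^{m+1}: x_0\le x_1\le\dots\le x_m\le x_0+n+1\},$$
with the product order. A point is **nondegenerate** if all these inequalities are strict. The nondegenerate points form a subposet $L^\sharp$.

Put $\delta=(1,\dots,1)$. An **orbit** is a set $x+\mathbb Z\delta$ with $x\in L^\sharp$. A subset of a poset is **convex** if it contains every element lying between two of its elements. A **slice** is a convex subset $S$ of $L^\sharp$ that meets each orbit exactly once. Its convex hull in $L$ is
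$$\underline S=\{x\in L: s\le x\le s'\text{ for some }s,s'\in S\}.$$

Let $\mathcal C$ be stable and $P\subseteq L$. Write $\operatorname{Fun}_*(P,\mathcal C)$ for the ∞-category of functors that vanish at degenerate points. Its full subcategory $\operatorname{Fun}^{\rm ex}_*(P,\mathcal C)$ consists of those that are bicartesian on every rectilinear cube in $P$. These are the $(m+1)$-cubes $\prod_{i=0}^m\{a_i\le b_i\}$.

**Theorem B** [DJW, §2.2]. *For every slice $S$ and stable ∞-category $\mathcal C$, restriction $\operatorname{Fun}^{\rm ex}_*(L,\mathcal C)\to\operatorname{Fun}_*(\underline S,\mathcal C)$ is an equivalence.*

The resulting equivalences between different slices are the higher reflection functors.

### 1.3 Previous proofs

The proof of Theorem A in [DJW] uses:

- a calculus of covers, saturated classes and refinements;
- a recursively defined section of $X_n\to X_{\Lambda^n_0}$, and a direct sum decomposition of $X_n$ adapted to the face maps;
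- a homotopy coherent version of this decomposition, built by Kan extensions over auxiliary posets;
- Poguntke's theorem [Po] that $d$-Segal objects are $d'$-Segal for $d'\ge d$.

Walde [Wa] and Hackney [Ha] have since given other characterisations of the higher Segal conditions. See also the survey [Dy].

For $m=1$, Theorem B is due to Groth and Šťovíček [GS], who work with stable derivators and use a knitting algorithm. The proof in [DJW] first treats one special slice by two Kan extension arguments, with details left to the reader. It then proves invariance under slice mutation, and finally invokes Iyama and Oppermann's theorem that mutation is transitive [IO, Theorem 5.27]. Beckert [Be] independently obtained a slice model for stable derivators, and [Ja] is an exposition of the results of [DJW].

I know of no proof of either theorem, in full generality, simpler than the one in [DJW].

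### 1.4 What is new

We prove the two more general statements below, without any of the four ingredients listed above and without special slices or mutation.

Call a complex **acyclic** if it has the integral homology of a point. For $K\subsetneq\Delta^n$, let $\mu(K)$ be the least cardinality of a nonempty subset of $[n]$ that is not a face of $K$.

**Theorem A′.** *Let $X$ be a simplicial object in an abelian category or a stable ∞-category. An acyclic subcomplex $K\subsetneq\Delta^n$ is $X$-local if and only if $\overline X_k=0$ for $\mu(K)\le k\le n$.*

**Theorem B′.** *Let $\mathcal C$ be stable, and let $P$ be a convex subset of $L$ meeting every orbit. Then restriction $\operatorname{Fun}^{\rm ex}_*(L,\mathcal C)\to\operatorname{Fun}^{\rm ex}_*(P,\mathcal C)$ is an equivalence.*

Theorem A′ gives all the implications of Theorem A at once. Theorem B′ contains Theorem B together with the intermediate equivalences used to prove it in [DJW]. For completeness, §5 also proves the comparison theorem of [DJW, §3] for arbitrary $\mathcal C$. No result of [DJW] is assumed.

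## 2. Standard facts

Besides the Yoneda lemma and the existence of mapping spectra in stable ∞-categories, we use the following.

**(F1) Classical Dold–Kan** [GJ, §III.2]. The functor $N$ is an equivalence from simplicial abelian groups to nonnegatively graded chain complexes. It sends $\mathbb ZK$ to the simplicial chain complex $C_*(K)$, up to natural isomorphism.

**(F2) Cofinality.** Right adjoint functors are cofinal [HTT, 4.1.3.1]. The evident functor from the poset of nonempty subsets of $[k]$ to $\Delta_{\le k}$ becomes cofinal on passing to opposite categories [HA, 1.2.4.17].

**(F3) Cubes** [HA, 1.2.4.13 and 1.2.4.15]. In a stable ∞-category, a cube is cartesian if and only if it is cocartesian. For any pair of opposite facets, this holds if and only if the induced map between their iterated cofibres is an equivalence, that is, if and only if the iterated cofibre of the cube vanishes. Consequently:

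- a facet of a bicartesian cube is bicartesian if and only if the opposite facet is;
- pasting two bicartesian cubes along a facet gives a bicartesian cube;
- a cube that is constant in one direction is bicartesian.

**(F4) Kan extensions** [HTT, 4.3.2.15]. Let $R'\subseteq R$ be a full subcategory, and suppose that every functor $R'\to\mathcal C$ has a pointwise left Kan extension to $R$. Then restriction from the ∞-category of these extensions to $\operatorname{Fun}(R',\mathcal C)$ is a trivial fibration. The same holds for right Kan extensions.

Finally, regard $K$ as a degreewise discrete simplicial space. It is the colimit of its simplices, so for $T\in\mathcal C$,
$$\operatorname{Map}(T,X_K)\simeq\operatorname{Map}\big(K,\operatorname{Map}(T,X_\bullet)\big).\tag{1}$$

## 3. The classification of higher Segal objects

### Proof of Theorem A′

Write $\mu=\mu(K)$ and $[-,-]=\pi_0\operatorname{Map}(-,-)$.

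**Step 1: simplicial abelian groups.** Since $K$ is acyclic, $Q=C_*(\Delta^n)/C_*(K)$ is a bounded exact complex of finitely generated free abelian groups. Hence
$$Q\cong\bigoplus_{k=1}^n D_k^{\oplus r_k},\qquad r_k=\operatorname{rank}(\partial\colon Q_k\to Q_{k-1}),$$
where $D_k$ is the complex $\mathbb Z\xrightarrow{1}\mathbb Z$ in degrees $k$ and $k-1$. As $\operatorname{Hom}(D_k,M)=M_k$, the complex $Q$ is projective. So $C_*(\Delta^n)\cong C_*(K)\oplus Q$.

By (F1), the inclusion $\mathbb ZK\to\mathbb Z\Delta^n$ therefore has a retraction. Moreover, for every simplicial abelian group $G$, the map $G_n\to G_K=\operatorname{Hom}(\mathbb ZK,G)$ is surjective with kernel
$$\operatorname{Hom}(Q,NG)=\bigoplus_{k=1}^n (N_kG)^{\oplus r_k}.$$

The non-faces of cardinality $k$ form a basis of $Q_{k-1}$, so $r_k=0$ for $k<\mu$. For $\mu\le k\le n$, enlarge a smallest non-face to a non-face $I$ of cardinality $k$, and pick $j\in[n]\setminus I$. Then $I$ has coefficient $\pm1$ in $\partial(I\cup\{j\})$, so $r_k>0$. Thus $K$ is $G$-local if and only if $N_kG=0$ for $\mu\le k\le n$.

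**Step 2: reduction to Step 1.** For $T\in\mathcal C$, consider the simplicial abelian group $[T,X]$. We claim that the natural map
$$[T,X_K]\to[T,X]_K\tag{2}$$
is bijective. For abelian $\mathcal C$ this holds because $\operatorname{Hom}(T,-)$ preserves limits.

For stable $\mathcal C$, let $\mathbb SK$ be the simplicial spectrum $[p]\mapsto\bigoplus_{K_p}\mathbb S$, where $\mathbb S$ is the sphere spectrum. Applying $\pi_0$ degreewise gives $\pi_0\mathbb SK=\mathbb ZK$. For simplicial spectra $W$ and $Y$ there is a natural map
$$\theta\colon[W,Y]\to\operatorname{Hom}(\pi_0W,\pi_0Y).$$
It is bijective for $W=\mathbb S\Delta^n$ and every $Y$, since both sides are $\pi_0Y_n$ by the Yoneda lemma.

In particular, the retraction $\mathbb Z\Delta^n\to\mathbb ZK$ from Step 1 lifts to a map $\mathbb S\Delta^n\to\mathbb SK$. In each simplicial degree, the composite $\mathbb SK\to\mathbb S\Delta^n\to\mathbb SK$ is an endomorphism of a finite sum of copies of $\mathbb S$ that induces the identity on $\pi_0$. So the composite is an equivalence, and $\mathbb SK$ is a retract of $\mathbb S\Delta^n$.

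A retract of a bijection is a bijection, so $\theta$ is bijective for $W=\mathbb SK$. Now let $Y_p$ be the mapping spectrum from $T$ to $X_p$. By (1), $\theta$ is then the map (2). This proves the claim.

By the Yoneda lemma in the homotopy category, $K$ is therefore $X$-local if and only if it is $[T,X]$-local for every $T$. Step 1 now gives
$$K\text{ is }X\text{-local}\iff N_k[T,X]=0\ \text{ for all }T\text{ and all }\mu\le k\le n.\tag{3}$$

**Step 3: $N_k[T,X]$ vanishes for all $T$ if and only if $\overline X_k=0$.** For abelian $\mathcal C$ this is clear, because $N_k[T,X]=[T,\overline X_k]$.

Let $\mathcal C$ be stable. The horn $\Lambda^k_k\subset\Delta^k$ is contractible and has $\mu=k$. By (3), it suffices to show that this horn is $X$-local if and only if $B_{k-1}\to B_k$ is an equivalence. The following argument for this is from [DJW].

By (F2), $B_k=\operatorname{colim}_{\emptyset\ne I\subseteq[k]}X_I$, and $B_{k-1}\to B_k$ is induced by $[k-1]\subset[k]$. Setting $X_\emptyset=B_k$ thus gives a bicartesian cube $(X_I)_{I\subseteq[k]}$. Consider two opposite facets.

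- The facet $\{I\not\ni k\}$ is cocartesian exactly when $B_{k-1}\to B_k$ is an equivalence.
- The facet $\{I\ni k\}$ is cartesian exactly when $\Lambda^k_k$ is $X$-local. Indeed, $X_{\Lambda^k_k}=\lim_{k\in I\subsetneq[k]}X_I$, because the inclusion of these faces into all faces of the horn has the left adjoint $I\mapsto I\cup\{k\}$.

The two conditions are equivalent by (F3). ∎

### Proof of Theorem A

A horn $\Lambda^n_i$ is contractible and has $\mu=n$. By Theorem A′ it is $X$-local if and only if $\overline X_n=0$. This gives 2 ⇔ 3 for all $m\ge0$.

Now let $K$ be any triangulation of $C([n],2m)$, with $n>2m$. It is contractible, and two classical observations (cf. [Ga]) show that
$$\mu(K)=m+1.\tag{4}$$

*Every nonempty $I$ with $|I|\le m$ is a face.* Write $\prod_{i\in I}(t-i)^2=\lambda(\nu(t))$ with $\lambda$ affine. The barycentre of $\nu(I)$ is a convex combination, with positive coefficients, of the points $\nu(J)$ for some face $J$ of $K$. Applying $\lambda$ shows that $J\subseteq I$. The points $\nu(I)$ are affinely independent by Vandermonde, so $J=I$.

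*Some set of cardinality $m+1$ is not a face.* For every polynomial $f$ of degree at most $2m$,
$$\sum_{i=0}^{2m+1}(-1)^i\binom{2m+1}{i}f(i)=0 .$$
Hence the convex hulls of $\nu(\{0,2,\dots,2m\})$ and $\nu(\{1,3,\dots,2m+1\})$ meet. These two disjoint vertex sets cannot both be faces of $K$.

By Theorem A′, $K$ is $X$-local if and only if $\overline X_{m+1}=\dots=\overline X_n=0$. Letting $n$ vary gives 1 ⇔ 3. ∎

The proof shows that the choice of triangulations does not matter. In condition 1 one may ask for all triangulations, or for just one triangulation for each of infinitely many $n$.

## 4. The slice theorem

The method is knitting, as in [GS] for $m=1$. A remark in [DJW] suggests knitting from their special slice, guided by the proof of the transitivity theorem in [IO]. Our observation is that convexity alone allows one to knit from any starting set, in the order given by the sum of the coordinates.

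A **unit cube** is an interval $[x,x+\delta]=x+\{0,1\}^{m+1}$ in $\mathbb Z^{m+1}$. The inequalities defining $L$ show that
$$[x,x+\delta]\subseteq L\iff x\in L^\sharp\iff x+\delta\in L^\sharp.\tag{5}$$
For $R\subseteq L$, let $E(R)\subseteq\operatorname{Fun}_*(R,\mathcal C)$ be the full subcategory of functors that are bicartesian on all unit cubes contained in $R$.

If $R$ is convex, then $E(R)=\operatorname{Fun}^{\rm ex}_*(R,\mathcal C)$. To see this, take a rectilinear cube in $R$. The lattice points of the box it spans lie in $L$, which is defined by linear inequalities, and hence in $R$. So the cube is either constant in one direction or pasted from unit cubes in $R$, and (F3) applies.

**Lemma (adding one point).** *Let $x\in R\subseteq L$, and suppose that one of the following holds:*

- *(a) $x$ is maximal in $R$, and either $x$ is degenerate or $[x-\delta,x]\subseteq R$;*
- *(b) $x$ is minimal in $R$, and either $x$ is degenerate or $[x,x+\delta]\subseteq R$.*

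*Then $E(R)\to E(R\setminus\{x\})$ is a trivial fibration.*

*Proof.* We prove (a); case (b) is dual. Put $R'=R\setminus\{x\}$, and let $F\colon R\to\mathcal C$ satisfy $F|_{R'}\in E(R')$. By maximality, the only unit cube in $R$ that can contain $x$ is $[x-\delta,x]$.

Suppose $x$ is degenerate. By (5) this cube is not contained in $R$, so $F\in E(R)$ if and only if $F(x)=0$. No point of $R'$ lies above $x$, so this says that $F$ is a right Kan extension of $F|_{R'}$.

Suppose $x$ is nondegenerate. Then $F\in E(R)$ if and only if $F$ exhibits $F(x)$ as the colimit over the punctured cube $[x-\delta,x]\setminus\{x\}$. The inclusion of the punctured cube into $\{y\in R:y<x\}$ has the left adjoint
$$y\mapsto\max(y,x-\delta),$$
where the maximum is taken coordinatewise. So the inclusion is cofinal, and the condition says that $F$ is a left Kan extension of $F|_{R'}$.

In both cases the Kan extension exists for every functor on $R'$. Apply (F4) and pull back to $E(R')$. ∎

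### Proof of Theorem B′

Let $P^\downarrow=\{x\in L:x\le p\text{ for some }p\in P\}$. By convexity,
$$\text{no }x\in P^\downarrow\setminus P\text{ satisfies }x\ge p\text{ for any }p\in P.\tag{6}$$

Put $h(x)=\sum_ix_i$ and fix $p\in P$. The coordinates of a point of $L$ differ by at most $n+1$. So $h$ has finite fibres on $L$, and we have $x\le p$ when $h(x)\ll0$ and $x\ge p$ when $h(x)\gg0$. Hence $h$ is bounded above on $P^\downarrow\setminus P$ and bounded below on $L\setminus P^\downarrow$. We may therefore list these two sets as sequences in the orders used below.

*From $P$ to $P^\downarrow$.* Add the points of $P^\downarrow\setminus P$ one at a time, in order of nonincreasing $h$. When $x$ is added, it is minimal, by (6) and the choice of order. All points of $P^\downarrow$ strictly above $x$ are already present.

If $x$ is nondegenerate, then $x+k\delta\in P$ for some $k\in\mathbb Z$, and $k\ge1$ by (6). By (5), the cube $[x,x+\delta]$ then lies in $P^\downarrow$, so it is present. Thus case (b) of the Lemma applies at every step.

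*From $P^\downarrow$ to $L$.* Add the points of $L\setminus P^\downarrow$ one at a time, in order of nondecreasing $h$. When $x$ is added, it is maximal, because $P^\downarrow$ is downward closed. All points of $L$ strictly below $x$ are already present. If $x$ is nondegenerate, then by (5) the cube $[x-\delta,x]$ is present. Thus case (a) applies at every step.

For an increasing union $R=\bigcup_jR_j$, we have $E(R)=\lim_jE(R_j)$ as simplicial sets, since each finite subset of $R$ lies in some $R_j$. The limit of a tower of trivial fibrations maps to its first term by a trivial fibration. So both restrictions
$$E(L)\to E(P^\downarrow)\to E(P)$$
are trivial fibrations. Since $L$ and $P$ are convex, this proves the theorem. ∎

### Proof of Theorem B

The set $\underline S$ is convex and meets every orbit, so Theorem B′ applies to it. Its nondegenerate points are exactly those of $S$. It contains no unit cube $[x,x+\delta]$, for by (5) both $x$ and $x+\delta$ would then lie in $S$. Hence
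$$\operatorname{Fun}^{\rm ex}_*(\underline S,\mathcal C)=E(\underline S)=\operatorname{Fun}_*(\underline S,\mathcal C).\qquad∎$$

Theorem B′ also applies to $\Delta(m,n)=\{x\in L:0\le x_0,\ x_m\le n\}$ and to the convex hull of a union of two slices. The first case compares the simplicial and paracyclic higher Waldhausen constructions. The second, with two-out-of-three, gives the mutation equivalences of [DJW].

## 5. Complement: arbitrary targets

This section is not needed for Theorems A and B. A slice $S\subseteq\Delta(m,n)$ is a set of $m$-dimensional faces of $\Delta^n$. Let $K_S$ be the subcomplex it generates.

**Theorem C** [DJW, §3]. *Let $\mathcal C$ have finite limits and let $m\ge1$. Consider the conditions:*

- *(I) $K_S$ is $X$-local for every $n>m$ and every slice $S\subseteq\Delta(m,n)$;*
- *(II) $X$ is an outer $m$-Kan complex;*
- *(III) $X$ is 2m-Segal.*

*Then (I) ⇒ (II) ⇒ (III). If $m=1$, then also (II) ⇒ (I).*

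*Proof.* By (1), the functor $K\mapsto X_K$ sends pushouts along inclusions to pullbacks. Call a nonempty subcomplex a *cone with apex $v$* if its faces are closed under $I\mapsto I\cup\{v\}$.

If $K\subseteq K'$ are cones with apex $0$, then $K'$ is obtained from $K$ by attaching the missing faces $I\ni0$ in order of size, each along its $0$-th horn. So $X_{K'}\to X_K$ is an equivalence whenever these horns are $X$-local. The symmetric statement holds for apex $n$.

*(I) ⇒ (II).* For the slice $S=\{x\in L^\sharp:x_0=0\}$, we have an inclusion of cones $K_S\subseteq\Lambda^n_0$. The missing faces containing $0$ have dimension strictly between $m$ and $n$. By induction on $n$, the map $X_{\Lambda^n_0}\to X_{K_S}$ is an equivalence. Hence $\Lambda^n_0$ is $X$-local. For $\Lambda^n_n$, use the slice $\{x\in L^\sharp:x_m=n\}$.

*(II) ⇒ (III).* Let $K$ be a cone with apex $0$ and $\mu(K)\ge m+1$. If $I\ni0$ is a non-face, then so is $I\setminus\{0\}$, so $I$ has dimension greater than $m$. Hence $K$ is $X$-local, and likewise for apex $n$. By (4), this applies to the lower and upper triangulations.

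*(II) ⇒ (I) for $m=1$.* As in [DJW], we use that the edges of a slice are nested. The slice has one edge $e_\ell=(a_\ell,a_\ell+\ell)$ of each length $\ell=1,\dots,n$. We have $a_{\ell+1}\in\{a_\ell-1,a_\ell\}$, since otherwise $e_\ell+\delta$ or $e_\ell-\delta$ would lie between $e_\ell$ and $e_{\ell+1}$. So the intervals $J_\ell=\{a_\ell,\dots,a_\ell+\ell\}$ increase to $J_n=[n]$.

The subcomplex $\Delta^{J_\ell}\cup e_{\ell+1}$ of $\Delta^{J_{\ell+1}}$ contains every vertex, and it is a cone whose apex is the first or last vertex. It is therefore $X$-local, by the argument for (II) ⇒ (III). The inclusion
$$K_S\cup\Delta^{J_\ell}\subseteq K_S\cup\Delta^{J_{\ell+1}}$$
is a pushout of the inclusion of this cone. Composing these for $\ell=1,\dots,n-1$ shows that $K_S$ is $X$-local. ∎
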